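\documentclass[nonatbib]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newdefinition{remark}{Remark}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{proof}{Proof}

\newcommand*\glue{\mathbin{\triangleright}}
\newcommand*\subsu{\preceq}
\newcommand*\To{\Rightarrow}
\newcommand*\id{\textup{\textsf{id}}}
\newcommand*\iPos{\textup{\textsf{iPos}}}

\begin{document}

\begin{frontmatter}

\title{Posets with Interfaces as Boolean Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a simple proof of the theorem of Fahrenberg, Johansen, Struth
  and Ziemia\'nski that posets with interfaces (iposets) form a
  $2$-acyclic strict $2$-category with a lax tensor.  We assign to each
  iposet a triangular Boolean matrix with $3\times 3$ blocks.  Gluing
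  then becomes matrix multiplication, parallel composition becomes
  addition, and subsumption becomes entrywise comparison.  The laws of
  iposets follow from those of matrices; lax interchange, in particular,
  is the inequality $(p+p')(q+q')\ge pq+p'q'$.  We also point out that
  $2$-acyclicity requires identifications between subsumptions, and show
  that the rest of the theorem holds without them.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In the partial order semantics of concurrency, an execution is a finite
poset of events.  Executions can be composed in series and in parallel,
and compared by subsumption, which removes precedences.  The two
compositions are linked by a lax interchange law \cite{Gischer}, which
is also the characteristic axiom of concurrent Kleene algebra
\cite{CKA}.

Posets with interfaces, or iposets, refine this picture \cite{BeyondN,
FJSZ}.  Some events may already be running when an execution begins, and
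some may still be running when it ends.  Serial composition is replaced
by a gluing composition that continues the unfinished events of one
iposet in the next.  Fahrenberg, Johansen, Struth and Ziemia\'nski
describe the resulting algebra as a $2$-acyclic strict $2$-category in
which parallel composition is a lax tensor \cite[Thm.~5]{FJSZ}.

Their proof treats each law separately.  Associativity of gluing calls
for an unfolding of the definition, which is left to the reader.  Lax
interchange is shown by a case analysis on pairs of points.  A further
lemma states that subsumptions can be glued, and antisymmetry of
subsumption is quoted from \'Esik \cite{Esik}.

Here we replace the first three arguments by one matrix multiplication.
The order of a gluing depends on three pieces of data from each factor:
the events that end in it, those that begin in it, and its order.  If we
place these above the diagonal of a unitriangular Boolean matrix, then
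gluing is the product and parallel composition the sum.  Associativity,
units and monotonicity are inherited from matrices, and lax interchange
amounts to expanding a product of two sums and dropping two terms.  No
law needs a case analysis.  Antisymmetry follows by counting, so the
proof relies on no earlier result about iposets.

We recall the definitions in Section \ref{se:iposets}.  The proof
consists of Lemma \ref{le:matrix} and Theorem \ref{th:main} in Sections
\ref{se:matrices} and \ref{se:twocat}.  The statement needs some care,
because subsumptions cannot be the $2$-cells of a $2$-acyclic
$2$-category while they are distinguished as functions (Remark
\ref{re:reading}).  Section \ref{se:maps} shows that all the other
claims hold under this finer reading, too.

\section{Posets with Interfaces}
\label{se:iposets}

All posets are finite and all orders strict.  We put
$[n]=\{1,\dotsc,n\}$, regard functions on $[n]$ as lists, and use
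$\sqcup$ for unions of disjoint sets.  The notions in this section are
those of \cite{FJSZ}.

\begin{definition}
  An \emph{iposet} $P:n\to m$ is a poset $(P,<_P)$ with
  \emph{interfaces} $s_P:[n]\to P$ and $t_P:[m]\to P$.  These are
  injections whose images $S_P$ and $T_P$ consist of minimal and of
  maximal points, respectively.
\end{definition}

We write $E_P=P\setminus T_P$ for the events that \emph{end} in $P$ and
$B_P=P\setminus S_P$ for those that \emph{begin} in $P$.  The
requirement on the interfaces then says that
${<_P}\subseteq E_P\times B_P$.  The iposet $\id_n:n\to n$ has carrier
$[n]$, the empty order and identity maps as interfaces.

\begin{definition}
  For $P,Q:n\to m$, a \emph{subsumption} $f:P\To Q$ is a bijection such
  that $f\circ s_P=s_Q$, $f\circ t_P=t_Q$, and $x<_Py$ whenever
  $f(x)<_Qf(y)$.  It is an \emph{isomorphism} if $f^{-1}$ is a
  subsumption as well.  We write $P\subsu Q$ if some subsumption
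  $P\To Q$ exists.
\end{definition}

Identity maps and composites of subsumptions are subsumptions, so
$\subsu$ is a preorder on isomorphism classes.

\begin{definition}
  \label{de:comp}
  Let $P$ and $Q$ be iposets.
  \begin{enumerate}
  \item If $P\cap Q=\emptyset$, the \emph{parallel composition}
    $P\otimes Q$ has carrier $P\cup Q$, the concatenated lists $s_Ps_Q$
    and $t_Pt_Q$ as interfaces, and order ${<_P}\cup{<_Q}$.
  \item If $t_P=s_Q$ and $P\cap Q=T_P$, the \emph{gluing composition}
    $P\glue Q$ has carrier $P\cup Q$, interfaces $s_P$ and $t_Q$, and
    order ${<_P}\cup(E_P\times B_Q)\cup{<_Q}$.
  \end{enumerate}
\end{definition}

In the second case $P\cup Q=E_P\sqcup Q=P\sqcup B_Q$.  Hence either
composite $C$ satisfies
\begin{equation}
  \label{eq:EB}
  E_C=E_P\sqcup E_Q\qquad\text{and}\qquad B_C=B_P\sqcup B_Q,
\end{equation}
and therefore ${<_C}\subseteq E_C\times B_C$.  For completeness we check
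that gluing yields an order.  Each pair outside $<_P$ has its second
point outside $P$, and each pair outside $<_Q$ has its first point
outside $Q$.  This gives irreflexivity.  It also shows that $x<y<z$ is a
chain of $P$ if $z\in P$, and a chain of $Q$ if $x\in Q$.  Otherwise
$(x,z)\in E_P\times B_Q$.  So $x<z$.

The side conditions in Definition \ref{de:comp} can always be met by
renaming points, which replaces the disjoint unions and quotients of
\cite{FJSZ}.  Given iposets $P_i:n_{i-1}\to n_i$ that are to be glued in
sequence, we proceed from left to right, name the sources of $P_{i+1}$
after the matching targets of $P_i$, and give new names to its other
points.  Then $P_1\cup\dotsb\cup P_i$ meets the union of the later
factors exactly in $T_{P_i}$, so all bracketings are defined.  Sequences
that are composed in parallel receive disjoint sets of names.  We follow
this \emph{naming convention} throughout.

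The choice of names does not matter.  Indeed, interface-preserving
bijections $f:P\to P'$ and $g:Q\to Q'$ agree on $P\cap Q$, and their
union is an interface-preserving bijection between the composites.  We
denote it by $f\glue g$ or $f\otimes g$.  If $f$ and $g$ are
isomorphisms, it merely renames the data in Definition \ref{de:comp}.
Both compositions are thus defined on isomorphism classes.

\section{Matrices of Iposets}
\label{se:matrices}

We now translate iposets into matrices over the Boolean semiring
$\{0,1\}$, in which $1+1=1$.  Matrices are ordered entrywise, and $1$
also denotes any identity matrix.  Their sum and product are associative
and monotone, and the product distributes over the sum.

Fix a finite set $X$ that contains all points under discussion.  We
identify relations on $X$ with $X\times X$ matrices, the set $E_P$ with
its characteristic column vector, and $B_P$ with its characteristic row
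vector.  Sums are then unions, and the product $E_PB_Q$ is the relation
$E_P\times B_Q$.

\begin{definition}
  The \emph{matrix} of an iposet $P$, with diagonal blocks of sizes
  $|X|$, $1$ and $|X|$, is
  \begin{equation*}
    M(P)=
    \begin{pmatrix}
      1 & E_P & {<_P}\\
      0 & 1 & B_P\\
      0 & 0 & 1
    \end{pmatrix}.
  \end{equation*}
\end{definition}

\begin{lemma}
  \label{le:matrix}
  Let $P$ and $Q$ be iposets.
  \begin{enumerate}
  \item We have $M(\id_n)=1\le M(P)$ and, whenever the composites are
    defined,
    \begin{equation*}
      M(P\glue Q)=M(P)M(Q),\qquad M(P\otimes Q)=M(P)+M(Q).
    \end{equation*}
  \item Suppose $P$ and $Q$ have the same carrier and interfaces.  Then
    $P=Q$ if and only if $M(P)=M(Q)$, and the identity map is a
    subsumption $P\To Q$ if and only if $M(P)\ge M(Q)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $\id_n$, all three blocks above the diagonal are zero.  Next,
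  \begin{equation*}
    M(P)M(Q)=
    \begin{pmatrix}
      1 & E_P+E_Q & {<_P}+E_PB_Q+{<_Q}\\
      0 & 1 & B_P+B_Q\\
      0 & 0 & 1
    \end{pmatrix},
  \end{equation*}
  and $M(P)+M(Q)$ is the same matrix without the term $E_PB_Q$.  So the
  first claim follows from Definition \ref{de:comp} and \eqref{eq:EB}.
  In the second claim, the two matrices can differ only in their upper
  right blocks, which are the two orders. \qed
\end{proof}

The matrix does not record how the interfaces are numbered.  This is why
$\otimes$ may fail to commute although $+$ commutes.

\section{The $2$-Category of Iposets}
\label{se:twocat}

A strict $2$-category $\mathcal C$ has objects, hom-categories
$\mathcal C(a,b)$ of morphisms and $2$-cells, and composition functors
that are strictly associative and unital.  We write $\glue$ for these
functors, in diagrammatic order.  The next definition recalls
\cite[Defs.~6 and 7]{FJSZ}.  We spell out the action of $\otimes$ on
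$2$-cells and the unit condition on $I$, which are implicit there.

\begin{definition}
  A \emph{lax tensor} on $\mathcal C$ consists of a monoid structure
  $(\otimes,\iota)$ on objects, functors
  $\otimes:\mathcal C(a,b)\times\mathcal C(a',b')\to
  \mathcal C(a\otimes a',b\otimes b')$, and $2$-cells
  \begin{equation*}
    I:(P\otimes P')\glue(Q\otimes Q')\To(P\glue Q)\otimes(P'\glue Q')
  \end{equation*}
  for all composable pairs $P,Q$ and $P',Q'$, subject to two conditions.
  \begin{enumerate}
  \item On morphisms, $\otimes$ is associative with unit $\id_\iota$,
    and $\id_a\otimes\id_b=\id_{a\otimes b}$.
  \item The $2$-cell $I$ is natural in $P,Q,P',Q'$.  It is an identity
    if $P,P'$ or $Q,Q'$ are identities.  Finally, the two $2$-cells
    \begin{equation*}
      (P\otimes P')\glue(Q\otimes Q')\glue(R\otimes R')\To
      (P\glue Q\glue R)\otimes(P'\glue Q'\glue R')
    \end{equation*}
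    given by $I\circ(I\glue\id)$ and $I\circ(\id\glue I)$ are equal
    (\emph{lax associativity}).
  \end{enumerate}
  We call $\mathcal C$ \emph{$2$-acyclic} if, whenever there are
  $2$-cells $P\To Q$ and $Q\To P$, we have $P=Q$ and the identity is the
  only $2$-cell $P\To P$.
\end{definition}

\begin{remark}
  \label{re:reading}
  For $2$-acyclicity, isomorphic iposets must count as the same
  morphism.  Identifications of subsumptions are needed as well: the
  two-point antichain with empty interfaces has a subsumption to itself
  that swaps its points.  We therefore take a $2$-cell to be an instance
  of the relation $\subsu$.  This agrees with the proof in \cite{FJSZ},
  which infers $2$-acyclicity from antisymmetry of $\subsu$.
\end{remark}

\begin{theorem}[{\cite[Thm.~5]{FJSZ}}]
  \label{th:main}
  There is a $2$-acyclic strict $2$-category $\iPos$ whose objects are
  the natural numbers, whose morphisms are the isomorphism classes of
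  iposets, and which has one $2$-cell $P\To Q$ if $P\subsu Q$ and none
  otherwise.  Its composition is $\glue$ and its identities are the
  $\id_n$.  Parallel composition, with addition on objects, is a lax
  tensor on $\iPos$.
\end{theorem}

\begin{proof}
  Write $p$, $q$, $r$, $p'$, $q'$ for the matrices of $P$, $Q$, $R$,
  $P'$, $Q'$.  Under the naming convention, the sides of each law on the
  left below have the same carrier and interfaces, as these are formed
  by union and concatenation.  By Lemma \ref{le:matrix}, each law thus
  follows from the matrix law on its right.
  \begin{align*}
    (P\glue Q)\glue R&=P\glue(Q\glue R) & (pq)r&=p(qr)\\
    \id_n\glue P&=P=P\glue\id_m & 1p&=p=p1\\
    (P\otimes Q)\otimes R&=P\otimes(Q\otimes R) & (p+q)+r&=p+(q+r)\\
    \id_0\otimes P&=P=P\otimes\id_0 & 1+p&=p=p+1\\
    \id_n\otimes\id_m&=\id_{n+m} & 1+1&=1
  \end{align*}
  Likewise, the source and the target of $I$ both have carrier
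  $P\cup P'\cup Q\cup Q'$ and interfaces $s_Ps_{P'}$ and $t_Qt_{Q'}$.
  The identity map is a subsumption between them because
  \begin{equation}
    \label{eq:interchange}
    (p+p')(q+q')=pq+pq'+p'q+p'q'\ge pq+p'q'.
  \end{equation}

  Given subsumptions $f:P\To P'$ and $g:Q\To Q'$, rename the points of
  $P'$ and $Q'$ so that $f$ and $g$ are identity maps.  Then $p\ge p'$
  and $q\ge q'$, hence $pq\ge p'q'$ and $p+q\ge p'+q'$.  So $f\glue g$
  and $f\otimes g$ are subsumptions.

  A subsumption $f:P\To Q$ gives an injection $f^{-1}\times f^{-1}$ from
  the finite set $<_Q$ into $<_P$.  If also $Q\subsu P$, these sets have
  the same size, so the injection is onto and $f$ is an isomorphism.
  This proves $2$-acyclicity.

  All remaining axioms are equations between parallel $2$-cells, and
  parallel $2$-cells of $\iPos$ are equal. \qed
\end{proof}

\section{Subsumptions as Functions}
\label{se:maps}

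In this section we keep distinct subsumptions apart.  By Remark
\ref{re:reading}, $2$-acyclicity can then hold only up to isomorphism.
Everything else survives, and needs no further reasoning about orders.
We only have to choose carriers on which the compositions are strictly
associative.

An iposet $P:n\to m$ is \emph{standard} if its carrier is $[n+k]$ for
some $k$ and $s_P(i)=i$ for all $i\in[n]$.  Any iposet $P$, together
with a list of the points of $B_P$, has a unique standard copy in which
that list reads $n+1,\dotsc,n+k$.  To compose standard iposets $P$ and
$Q$, we apply Definition \ref{de:comp} to renamed copies, list $B_P$ and
then $B_Q$ as permitted by \eqref{eq:EB}, each in its original numerical
order, and pass to the standard copy.  Subsumptions are carried along
these renamings.

\begin{proposition}
  Standard iposets, with all subsumptions as $2$-cells, form a strict
  $2$-category with lax tensor $\otimes$.  Its $2$-cells compose
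  vertically as functions and horizontally by gluing.  If there are
  $2$-cells $P\To Q$ and $Q\To P$, then both are invertible.
\end{proposition}

\begin{proof}
  In each of the five equational laws in the proof of Theorem
  \ref{th:main}, all sides list their non-source points in the same
  order, so they have the same standard copy.  That proof also provides
  the subsumptions $f\glue g$, $f\otimes g$ and $I$, and shows the last
  claim.  Only the equations between $2$-cells remain.

  A subsumption of standard iposets fixes the sources, so it is
  determined by the permutation $\bar f$ that it induces on the other
  $k$ points.  Both $f\glue g$ and $f\otimes g$ induce the block sum
  $\bar f\oplus\bar g$.  Block sum preserves composites and identities,
  is associative, and has the empty permutation as its unit.  Hence we
  have a strict $2$-category, and $\otimes$ is functorial.

  The permutation $\bar I$ exchanges the two middle blocks of
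  $B_PB_{P'}B_QB_{Q'}$.  Permuting points within the blocks before or
  after this exchange gives the same result, which is naturality.  If
  $P,P'$ or $Q,Q'$ are identities, then one middle block is empty and
  $\bar I$ is the identity.  Finally, both sides of lax associativity
  rearrange
  \begin{equation*}
    B_PB_{P'}B_QB_{Q'}B_RB_{R'}\qquad\text{into}\qquad
    B_PB_QB_RB_{P'}B_{Q'}B_{R'}
  \end{equation*}
  and keep the order within each block, so they are equal. \qed
\end{proof}

Every iposet has a standard copy, so identifying isomorphic morphisms,
and then parallel $2$-cells, turns this $2$-category into $\iPos$.

\section{Conclusion}

We have derived the $2$-category of iposets and its lax tensor from the
semiring laws for Boolean matrices.  The derivation also shows why
interchange is only lax: the cross terms in \eqref{eq:interchange}
contribute the precedences $E_P\times B_{Q'}$ and $E_{P'}\times B_Q$
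between the two parallel components.

The theorem and the notion of lax tensor are due to Fahrenberg,
Johansen, Struth and Ziemia\'nski \cite{FJSZ}.  The glued order is
already written as a union of three relations by Fahrenberg, Johansen,
Struth and Thapa \cite{BeyondN}.  Gluing along a literal intersection of
carriers appears in \cite{Hdalang}, where labelled iposets with an event
order are organised into a bicategory.  The event order makes
isomorphisms unique, and the lists in Section \ref{se:maps} are a
standard device to the same end.  Cranch and Struth \cite{CranchStruth}
develop a general framework for interacting monoidal structures that
covers pomsets without interfaces.

The tools we have used are classical.  The product in Lemma
\ref{le:matrix} is the Heisenberg group law, taken over the Boolean
semiring.  Parikh matrices \cite{Parikh} use unitriangular products in a
similar way to record the order of letters in a word.  Inequality
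\eqref{eq:interchange} holds in every idempotent semiring, and is an
instance of the fact that monoidal categories with finite products are
$2$-monoidal \cite[Ch.~6]{AguiarMahajan}.  The counting argument for
antisymmetry is folklore.  Our contribution is the observation that one
matrix turns both compositions of iposets into semiring operations; we
are not aware of an earlier use of it.  Whether it helps with the
freeness problem for gluing-parallel iposets raised in \cite{FJSZ} is
left for future work.

\begin{thebibliography}{9}

\bibitem{AguiarMahajan}
Marcelo Aguiar and Swapneel Mahajan.
\newblock {\em Monoidal Functors, Species and Hopf Algebras}, volume~29
  of {\em CRM Monograph Series}.
\newblock American Mathematical Society, 2010.

\bibitem{CranchStruth}
James Cranch and Georg Struth.
\newblock Interacting monoidal structures with applications in
  computing.
\newblock arXiv:2411.03821, 2024.

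\bibitem{Esik}
Zolt\'an \'Esik.
\newblock Axiomatizing the subsumption and subword preorders on finite
  and infinite partial words.
\newblock {\em Theoretical Computer Science}, 273(1-2):225--248, 2002.

\bibitem{BeyondN}
Uli Fahrenberg, Christian Johansen, Georg Struth, and Ratan~Bahadur
  Thapa.
\newblock Generating posets beyond {N}.
\newblock In {\em RAMiCS}, volume 12062 of {\em Lecture Notes in
  Computer Science}, pages 82--99. Springer, 2020.
\newblock arXiv:1910.06162.

\bibitem{Hdalang}
Uli Fahrenberg, Christian Johansen, Georg Struth, and Krzysztof
  Ziemia\'nski.
\newblock Languages of higher-dimensional automata.
\newblock {\em Mathematical Structures in Computer Science},
  31(5):575--613, 2021.
\newblock arXiv:2103.07557.

\bibitem{FJSZ}
Uli Fahrenberg, Christian Johansen, Georg Struth, and Krzysztof
  Ziemia\'nski.
\newblock Posets with interfaces as a model for concurrency.
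\newblock {\em Information and Computation}, 285:104914, 2022.
\newblock Numbering as in arXiv:2106.10895.

\bibitem{Gischer}
Jay~L. Gischer.
\newblock The equational theory of pomsets.
\newblock {\em Theoretical Computer Science}, 61:199--224, 1988.

\bibitem{CKA}
Tony Hoare, Bernhard M\"oller, Georg Struth, and Ian Wehrman.
\newblock Concurrent {K}leene algebra and its foundations.
\newblock {\em Journal of Logic and Algebraic Programming},
  80(6):266--296, 2011.

\bibitem{Parikh}
Alexandru Mateescu, Arto Salomaa, Kai Salomaa, and Sheng Yu.
\newblock A sharpening of the {P}arikh mapping.
\newblock {\em RAIRO -- Theoretical Informatics and Applications},
  35(6):551--564, 2001.

\end{thebibliography}

\end{document}
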